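\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\mr}{\mathring}
\newcommand{\n}{\mathbf{n}}

\keywords{Initial data sets, dominant energy condition, scalar curvature, Jang equation, Minkowski spacetime}
\subjclass[2020]{53C21, 53C24, 53C50, 83C05}

\begin{document}

\title[Rigidity of convex regions in Minkowski spacetime]{Rigidity of convex regions in Minkowski spacetime under the dominant energy condition}
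\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a scalar-mean curvature rigidity theorem for initial data sets in which the model is an arbitrary compact spacelike hypersurface in Minkowski spacetime with strictly convex boundary.
The theorem holds in all dimensions and without a spin assumption.
It rests on a Lorentz invariant obstruction for boundary data, and we show that this obstruction characterizes the dominant energy condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a manifold of dimension $n\geq 2$ with a Riemannian metric $g$ and a symmetric $(0,2)$-tensor $q$.
The energy and momentum densities of the \emph{initial data set} $(M,g,q)$ are
\[
\mu=\tfrac12\big(R+\tr(q)^2-|q|^2\big),\qquad J=\Div q-d\,\tr(q),
\]
where $R$ is the scalar curvature.
The \emph{dominant energy condition} is the inequality $\mu\geq|J|$.
Along the boundary $\Sigma=\partial M$, let $\gamma$ be the induced metric and $\nu$ the outward unit normal.
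For $U,U'\in T\Sigma$ we put
\[
h(U,U')=g(D_U\nu,U'),\qquad k(U,U')=q(U,U'),\qquad \alpha(U)=q(U,\nu),
\]
and $H=\tr(h)$, $P=\tr(k)$.
If $M$ lies in a spacetime, then $H$ and $P$ describe the mean curvature vector of $\Sigma$, and $\alpha$ is the connection form of its normal bundle.
Our models are the following.

\begin{example}\label{ex:model}
Let $\mr M$ be a compact connected spacelike hypersurface in the Minkowski spacetime $\R^{n,1}$, with boundary $\mr\Sigma$.
Its induced metric and second fundamental form satisfy $\mu=0$ and $J=0$.
Quantities belonging to $\mr M$ carry a ring.
We say that $\mr\Sigma$ is \emph{strictly convex} if both null second fundamental forms $\mr h+\mr k$ and $\mr h-\mr k$ are positive definite.

This is an open condition on the codimension $2$ submanifold $\mr\Sigma\subset\R^{n,1}$.
It holds for strictly convex domains in $\R^n$, for domains in the unit hyperboloid whose boundary has principal curvatures greater than $1$, and for small geodesic balls in every spacelike hypersurface.
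\end{example}

The positive energy theorem of Schoen and Yau \cite{SY} and Witten \cite{Witten} shows that Minkowski spacetime is rigid under the dominant energy condition.
For compact manifolds with $q=0$, the corresponding statement is the scalar-mean curvature rigidity of convex Euclidean domains: if $R\geq0$, one cannot increase both the metric and the mean curvature of the boundary.
For spin manifolds, see Gromov \cite{Gromov} and Lott \cite{Lott}.
The spin assumption was recently removed by Wang, Wang, Xie, and Zhu \cite{WWXZ}.

B\"ar, Brendle, Chow, and Hanke \cite{BBCH} extended the spin theorem to initial data sets.
They assume $H\geq\|dN\|_\tr+|P|$ for a map $N\colon\Sigma\to S^{n-1}$ of positive degree, where $\|\cdot\|_\tr$ is the sum of the singular values.
Chow \cite{Chow} weakened this to $H\geq(\|dN\|_\tr^2+P^2)^{1/2}$.
In both theorems the boundary is compared with a Euclidean hypersurface, and the conclusion places $\Sigma$ in a spacelike hyperplane.
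Boundaries in a hyperboloid are treated by Sun \cite{Sun} and by Jiang and Wang \cite{JW}, and polyhedra with a tilted boundary condition by Chai and Wan \cite{CW}.
General reference surfaces in Minkowski spacetime appear in the positivity theorem for the Wang--Yau energy, see \cite{WY} and, for spin manifolds of higher dimension, \cite{QL}.
There the reference surface has to be isometric to $\Sigma$.

The first result of this paper gives scalar-mean curvature rigidity for all the models in Example~\ref{ex:model}.

\begin{maintheorem}\label{thm:rigidity}
Let $\mr M\subset\R^{n,1}$, $n\geq2$, be a compact connected spacelike hypersurface with strictly convex boundary $\mr\Sigma$.
Let $(M,g,q)$ be a compact connected oriented initial data set of dimension $n$ with boundary $\Sigma$, and let $f\colon\Sigma\to\mr\Sigma$ be smooth.
Suppose that:
\begin{itemize}
\item $\mu\geq|J|$ on $M$.
\item The map $f$ has nonzero degree, and $f^*\mr\gamma\leq\gamma$.
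\item $H-\mr H\circ f\geq\big((P-\mr P\circ f)^2+|\alpha-f^*\mr\alpha|^2\big)^{1/2}$ on $\Sigma$.
\end{itemize}
Then $f$ is an isometry.
It extends to an isometric embedding of $(M,g)$ into $\R^{n,1}$ which has second fundamental form $q$ and is tangent to $\mr M$ along $\mr\Sigma$.
\end{maintheorem}

\begin{remark}
The third hypothesis is a dominant energy condition for the difference of the two sets of boundary data.
It does not change if the normal frames of $\Sigma$ and $\mr\Sigma$ are boosted by the same angle at corresponding points.
\end{remark}

\begin{remark}
For models with boundary in a hyperplane, the theorems in \cite{BBCH,Chow} need no hypothesis on $\alpha$ and allow weak convexity, so they are not special cases of Theorem~\ref{thm:rigidity}.
For general models the term involving $\alpha$ cannot be dropped, see Remark~\ref{rem:alpha}.
We do not treat boundaries with corners.
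\end{remark}

We deduce Theorem~\ref{thm:rigidity} from an obstruction which does not refer to a model.
Boosting the normal frame by a function $\theta$ on $\Sigma$ replaces $h$, $H$, and $\alpha$ by
\[
h_\theta=\cosh\theta\,h+\sinh\theta\,k,\qquad H_\theta=\tr(h_\theta),\qquad \alpha_\theta=\alpha+d\theta.
\]
The natural Lorentzian version of the inequality $H>\|dN\|_\tr$ turns out to be $H_\theta>\|(dN,\alpha_\theta)\|_\tr$, where $(dN,\alpha_\theta)$ is viewed as a linear map $T\Sigma\to\R^n\oplus\R$ into Euclidean space.
A single such inequality obstructs nothing: if $H>|P|$, it holds for every large constant $\theta$.
The obstruction concerns families which join the two null directions.

\begin{definition}
A \emph{boost family} on $\Sigma$ is a smooth family of functions $\theta_s\colon\Sigma\to\R$ and maps $N_s\colon\Sigma\to S^{n-1}$, $s\in\R$, such that $\partial_s\theta_s>0$, $\theta_s\to\pm\infty$ uniformly as $s\to\pm\infty$, and $|d\theta_s|+|dN_s|$ is bounded independently of $s$.
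Its \emph{degree} is the degree of $N_0$, and its \emph{defect} is
\[
b_s=H_{\theta_s}-\|(dN_s,\alpha_{\theta_s})\|_\tr .
\]
We call the family \emph{positive} if $H>|P|$ and $b_s>0$ on $\Sigma$ for all $s$.
\end{definition}

\begin{maintheorem}\label{thm:obstruction}
Let $(M,g,q)$ be a compact connected oriented initial data set of dimension $n\geq2$ which satisfies the dominant energy condition.
Then every positive boost family on $\partial M$ has degree zero.
\end{maintheorem}

\begin{maintheorem}\label{thm:converse}
Let $(M,g,q)$ be an initial data set of dimension $n\geq2$, and suppose that $\mu<|J|$ at an interior point $p$.
Then the boundary of every sufficiently small geodesic ball around $p$ carries a positive boost family of degree one.
\end{maintheorem}

Hence the dominant energy condition holds if and only if no embedded ball admits a positive boost family of nonzero degree.
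This criterion involves no derivatives of $q$ and only first derivatives of $g$.
A characterization of scalar curvature lower bounds in the same spirit is given in \cite[Section~3]{IC}.

The proofs use no spinors.
Our main external input is the Riemannian comparison theorem of \cite{WWXZ}, recalled as Theorem~\ref{thm:WWXZ} below.
To prove Theorem~\ref{thm:obstruction}, we solve the regularized Jang equation of \cite{SY} with a contact angle which runs slowly through the boost family as the height of the graph increases.
The boundary calculation goes back to Wang and Yau \cite{WY}.
Following Brendle and Wang \cite{BW}, we keep the regularization and apply a shielding theorem in the sense of \cite{LUY}.
We obtain the shielding theorem that we need from a thin tube in dimension $n+2$.
For rigidity, we use the variational method of Corvino and Huang \cite{CH} and Huang and Lee \cite{HL}.
Every observer in $\R^{n,1}$ defines a boost family on $\mr\Sigma$, and Theorem~\ref{thm:obstruction} turns each of these families into a Killing field along $M$.

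\subsection*{Notation}
As in \cite{BBCH}, we work with the bundle $\mathcal T=TM\oplus\R T$.
It carries the Lorentzian metric with $T\perp TM$ and $\langle T,T\rangle=-1$, and the metric connection
\[
\bar D_UX=D_UX+q(U,X)\,T,\qquad \bar D_UT=q(U).
\]
For a hypersurface in $\R^{n,1}$ with future unit normal $T$, this is the flat ambient connection.
Along $\Sigma$ we set $e_\theta=\cosh\theta\,\nu+\sinh\theta\,T$ and $e_\theta^\perp=\sinh\theta\,\nu+\cosh\theta\,T$.
Then
\begin{equation}\label{eq:weingarten}
\bar D_Ue_\theta=h_\theta(U)+\alpha_\theta(U)\,e_\theta^\perp\qquad\text{for }U\in T\Sigma.
\end{equation}

\section{A shielding theorem for the trace norm}

This section concerns Riemannian manifolds only.
We use the following form of \cite[Theorem~2.1]{WWXZ}; compare \cite[Section~4.1]{WX}.

\begin{theorem}[Wang, Wang, Xie, Zhu]\label{thm:WWXZ}
Let $M$ be a compact connected oriented Riemannian manifold of dimension $m\geq3$, and let $N\colon\partial M\to S^{m-1}$ be smooth.
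If $R>0$ on $M$ and $H>\|dN\|_\tr$ on $\partial M$, then $N$ has degree zero.
\end{theorem}

For spin manifolds this follows from \cite[Corollary~1.6]{BBCH}, which suffices for the spin case of our theorems.
Given a vector field $Y$, we write
\[
R_Y=R+2\Div Y-|Y|^2,\qquad H_Y=H-\langle Y,\nu\rangle .
\]

\begin{lemma}\label{lem:weighted}
Theorem~\ref{thm:WWXZ} remains true with $R_Y$ and $H_Y$ in place of $R$ and $H$.
\end{lemma}

\begin{proof}
Put $c_m=\frac{4(m-1)}{m-2}>4$.
Let $\varphi>0$ be the first eigenfunction of $-c_m\Delta+R$ with the boundary condition $c_m\partial_\nu\varphi+2\langle Y,\nu\rangle\varphi=0$, and let $\lambda$ be the eigenvalue.
The divergence theorem gives
\[
\lambda\int_M\varphi^2=\int_M\big(c_m|\nabla\varphi|^2+R\varphi^2\big)+2\int_{\partial M}\langle Y,\nu\rangle\varphi^2
\geq\int_M\big(|2\nabla\varphi+\varphi Y|^2+R_Y\varphi^2\big)>0.
\]
Thus $\varphi^{4/(m-2)}g$ has positive scalar curvature.
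Its boundary mean curvature is $\varphi^{-2/(m-2)}H_Y$, and $\|dN\|_\tr$ changes by the same factor.
\end{proof}

\begin{proposition}\label{prop:shield}
For each $c>0$ there is a number $\ell>0$ with the following property.
Let $M$ be a compact oriented Riemannian manifold of dimension $n\geq2$ with boundary $\Sigma$, let $Y$ be a vector field, and let $N\colon\Sigma\to S^{n-1}$ be smooth.
If $R_Y\geq c$ within distance $\ell$ of $\Sigma$, and $H_Y>\|dN\|_\tr$ on $\Sigma$, then $N$ has degree zero.
\end{proposition}

\begin{proof}
Put $\ell_0=3+\pi\sqrt{32/c}$ and $\ell=\ell_0+3$.
Choose a smooth function $\rho$ with $|\rho-\operatorname{dist}(\cdot,\Sigma)|<1$ and $|\nabla\rho|\leq2$, and a regular value $\ell_1\in(\ell_0+1,\ell_0+2)$.
Then $R_Y\geq c$ on $M'=\{\rho\leq\ell_1\}$, and $\partial M'=\Sigma\sqcup\Sigma'$, where $\Sigma'=\{\rho=\ell_1\}$ may be empty.
Let $z$ denote the distance from $\partial M'$.

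Let $r>0$ be small.
Since $1-\cos\tau\geq\tau^2/4$ on $[0,\frac\pi2]$, we have
\[
\int_0^{\pi/2}\frac{2\,d\tau}{(1-\cos\tau)/r+cr/8}\leq\pi\sqrt{32/c}.
\]
Hence there is a smooth nondecreasing function $\tau$ on $\R$ which equals $0$ on $(-\infty,2]$, equals $\frac\pi2$ on $[\ell_0,\infty)$, and satisfies $2\tau'<(1-\cos\tau)/r+cr/8$.
The function $t=\tau\circ\rho$ therefore satisfies
\begin{equation}\label{eq:t}
|\nabla t|<\frac{1-\cos t}{r}+\frac{cr}{8}.
\end{equation}

Fix a closed convex set $K\subset[0,\infty)\times\R^2$, rotationally symmetric about the first axis, whose boundary is smooth and has positive mean curvature.
We arrange that $0\in K$ and that $K$ agrees with the solid cylinder of radius $1$ over $[1,\infty)$.
Let $S$ be the part of $\partial(rK)$ over $[0,r]$, let $H_S$ be its mean curvature, and let $(-\omega_0,\omega)\in\R\times\R^2$ be its outward unit normal.
Note that $\omega_0\geq0$.
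The set
\[
\tilde M=\{(x,y)\in M'\times\R^2:(z(x),y)\in rK\}
\]
is a compact manifold with smooth boundary.
Its boundary consists of the side $\{z\geq r\}\times\{|y|=r\}$ and two caps, which we identify with $\Sigma\times S$ and $\Sigma'\times S$ using normal geodesics.
We equip $\tilde M$ with the product metric and the vector field $\tilde Y=Y-\frac c8\,y$.
For small $r$,
\[
R_{\tilde Y}=R_Y-\tfrac c2-\tfrac{c^2}{64}|y|^2>0.
\]
Fix $E\in S^{n-1}$ and define a smooth map $\tilde N\colon\partial\tilde M\to S^{n+1}\subset\R^n\times\R^2$ by
\[
\tilde N=\begin{cases}(\omega_0N,\omega)&\text{on }\Sigma\times S,\\
(\sin t\;E,\ \cos t\;y/r)&\text{on the side},\\
(E,0)&\text{on }\Sigma'\times S.\end{cases}
\]
The last two pieces are mapped into a set of dimension $2<n+1$, and $(\omega_0,\omega)$ maps $S$ onto a hemisphere with degree $\pm1$.
Therefore $\deg\tilde N=\pm\deg N$.

We claim that $H_{\tilde Y}>\|d\tilde N\|_\tr$ if $r$ is small.
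On the side, $H_{\tilde Y}=\frac1r+\frac{cr}8$ and $\|d\tilde N\|_\tr\leq\frac{\cos t}r+|\nabla t|$, so the claim follows from \eqref{eq:t}.
On the caps,
\[
H_{\tilde Y}=H_S+\omega_0\,H_Y+\tfrac c8\langle y,\omega\rangle,
\]
where $H_Y$ refers to the level set of $z$ through the given point.
On $\Sigma'\times S$ this is positive because $rH_S$ has a positive lower bound.
On $\Sigma\times S$, the convexity of $S$ gives $\|d\tilde N\|_\tr\leq H_S+\omega_0\|dN\|_\tr$, where the last norm also refers to that level set.
There we have $H_Y>\|dN\|_\tr$ by continuity.
Since $\omega_0$ and $\langle y,\omega\rangle$ are nonnegative and have no common zero, the claim follows.
We now apply Lemma~\ref{lem:weighted} to each component of $\tilde M$.
\end{proof}

\section{A boundary value problem for the Jang equation}

In this section, $(M,g,q)$ is a compact initial data set with boundary $\Sigma$.
For a smooth function $u$ on $M$ we put
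\[
W=\sqrt{1+|\nabla u|^2},\qquad \hat g=g+du\otimes du,\qquad B=\frac{D^2u}{W}-q,\qquad \Theta=\Theta(u)=\tr_{\hat g}(B).
\]
We abbreviate $\xi=\nabla u/W$ and define a vector field $Y$ by $\hat g(Y,\cdot)=B(\xi,\cdot)$.
Hats indicate quantities computed with $\hat g$.
We begin with the Schoen--Yau identity \cite{SY}, keeping the terms which involve $\Theta$.

\begin{lemma}\label{lem:interior}
We have $\hat R_Y\geq2(\mu-|J|)+2\,d\Theta(\xi)+2\,\Theta\,\tr(q)$.
\end{lemma}

\begin{proof}
The graph of $u$ in the initial data set $(M\times\R,g+dt^2,-q)$ has induced metric $\hat g$, unit normal $\n=(\nabla u-\partial_t)/W$, and null expansion $\Theta$.
Let $\eta$ be the tangential part of $q(\n)$.
Under a normal variation with speed $\varphi$, the null expansion has derivative
\[
L\varphi=-\hat\Delta\varphi-2\,d\varphi(\eta)+\Big(\tfrac12\hat R-\mu+J(\xi)-\tfrac12|B|_{\hat g}^2-\widehat{\Div}\,\eta-|\eta|_{\hat g}^2-\tfrac12\Theta^2-\Theta\,\tr(q)\Big)\varphi,
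\]
see \cite[Section~2]{EHLS}.
Vertical translations preserve $\Theta$, and $-\partial_t=W^{-1}\n-\hat\nabla u$.
Since $\hat\nabla u=W^{-1}\xi$ as a vector field on $M$, we obtain $L(W^{-1})=W^{-1}d\Theta(\xi)$.
In view of $Y=\hat\nabla\log W-\eta$, this reads
\[
\tfrac12\hat R+\widehat{\Div}\,Y-|Y|_{\hat g}^2=\mu-J(\xi)+\tfrac12|B|_{\hat g}^2+d\Theta(\xi)+\tfrac12\Theta^2+\Theta\,\tr(q).
\]
As $|\xi|<1$, the lemma follows.
\end{proof}

The identity in the next lemma is due to Wang and Yau \cite{WY} when $\Theta=0$.

\begin{lemma}\label{lem:boundary}
Define a function $\theta$ and a tangent vector field $v$ on $\Sigma$ by
\[
\tanh\theta=-\frac{\partial_\nu u}{W},\qquad v=-\frac{\nabla^\Sigma u}{\sqrt{1+|\nabla^\Sigma u|^2}}.
\]
Then $\hat H_Y=H_\theta-\alpha_\theta(v)+\Theta\sinh\theta$.
\end{lemma}

\begin{proof}
Along $\Sigma$ we have $\cosh\theta\,\xi=-v-\sinh\theta\,\nu$.
From $\hat g^{-1}=g^{-1}-\xi\otimes\xi$ we get
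\begin{equation}\label{eq:nuhat}
\hat\nu=\cosh\theta\,\nu+\sinh\theta\,\xi,\qquad \xi+\sinh\theta\,\hat\nu=-\cosh\theta\,v .
\end{equation}
Since $\hat D-D=W^{-1}D^2u\otimes\xi$, the second fundamental form of $\Sigma$ with respect to $\hat g$ is the restriction of $h_\theta+\sinh\theta\,B$ to $T\Sigma$.
We take the trace with $\hat\gamma^{-1}=\gamma^{-1}-v\otimes v$ and use \eqref{eq:nuhat}.
This gives
\begin{align*}
\hat H_Y&=H_\theta-h_\theta(v,v)+\sinh\theta\,\big(\Theta-B(\hat\nu,\hat\nu)\big)-B(\xi,\hat\nu)\\
&=H_\theta-h_\theta(v,v)+\Theta\sinh\theta+\cosh\theta\,B(v,\hat\nu).
\end{align*}
The section $V=WT-\nabla u$ of $\mathcal T$ satisfies $\bar D_UV=W\big(B(U,\xi)T-B(U)\big)$.
On $\Sigma$ we have $\cosh\theta\,V=W(e_\theta^\perp+v)$, and so $\langle V,e_\theta\rangle=0$.
Differentiating this relation in the direction $v$ and using \eqref{eq:weingarten}, we find
$\cosh\theta\,B(v,\hat\nu)=h_\theta(v,v)-\alpha_\theta(v)$.
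\end{proof}

The following inequality explains the norm in the definition of the defect.

\begin{lemma}\label{lem:norm}
For all linear maps $A\colon T_p\Sigma\to\R^n$ and $\lambda\colon T_p\Sigma\to\R$ we have
\[
\|A\|_{\tr,\hat\gamma}+\lambda(v)\leq\|(A,\lambda)\|_{\tr,\gamma}.
\]
\end{lemma}

\begin{proof}
Choose a $\hat\gamma$-orthonormal basis $U_j$ of $T_p\Sigma$ and orthonormal vectors $E_j\in\R^n$ such that $\|A\|_{\tr,\hat\gamma}=\sum_j\langle AU_j,E_j\rangle$.
Since $\sum_jU_j\otimes U_j+v\otimes v=\gamma^{-1}$, the map
\[
O(U)=\Big(\sum_j\gamma(U,U_j)E_j,\ \gamma(U,v)\Big)
\]
is an isometric embedding of $(T_p\Sigma,\gamma)$ into $\R^n\oplus\R$.
The left hand side of the asserted inequality equals $\langle(A,\lambda),O\rangle_\gamma$, and the trace norm is dual to the operator norm.
\end{proof}

\begin{proposition}\label{prop:existence}
Let $\varepsilon>0$.
Let $\beta\colon\Sigma\times\R\to(-1,1)$ be a smooth function such that $\partial_t\beta>0$, and $t\,\beta(\cdot,t)>0$ for large $|t|$.
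Then there is a function $u\in C^\infty(M)$ with
\begin{equation}\label{eq:jang}
\Theta(u)=\varepsilon u\quad\text{on }M,\qquad \frac{\partial_\nu u}{W}=-\beta(\cdot,u)\quad\text{on }\Sigma.
\end{equation}
\end{proposition}

\begin{proof}
For $\sigma\in[0,1]$, replace $q$ by $\sigma q$ and $\beta$ by $\sigma\beta+(1-\sigma)\tanh t$.
For $\sigma=0$ the function $u=0$ is a solution.
The linearized problem is elliptic and oblique.
It is invertible by the maximum principle, because $\varepsilon>0$ and $\partial_t\beta>0$.
Thus the set of $\sigma$ for which a solution exists is open.

At an interior maximum of a solution we have $\varepsilon u\leq|\tr(q)|$, and at a boundary maximum we have $\beta(\cdot,u)\leq0$.
Together with the same argument at a minimum, this bounds $|u|$ independently of $\sigma$.
Proposition~\ref{prop:gradient} then bounds $|\nabla u|$.
The equation can be written as $\Div(\nabla u/W)=\sigma\,\tr_{\hat g}(q)+\varepsilon u$, and the boundary condition is of conormal type.
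Hence the $C^{1,\kappa}$ estimates of \cite[Chapter~10]{LU} and Schauder theory apply, and the set of admissible $\sigma$ is closed.
\end{proof}

\begin{lemma}\label{lem:barrier}
If $H>|P|$, there is a number $\beta_0\in(0,1)$, depending only on $(M,g,q)$, with the following property.
If $t_0>0$, $\beta(\cdot,t_0)>\beta_0$, and $\beta(\cdot,-t_0)<-\beta_0$, then the solution of \eqref{eq:jang} satisfies $|u|\leq t_0$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $z$ be the distance from $\Sigma$, and let $z_0>0$ be small.
On $\{z<z_0\}$ consider $\bar u=t_0+\psi(z)$, where $\psi(0)=0$ and
\[
\frac{\psi'}{\sqrt{1+\psi'^2}}=m(z):=1-(z_0-z)^2.
\]
Then $\psi\geq0$, and $\psi\to\infty$ as $z\to z_0$.
Moreover,
\[
\Theta(\bar u)=m'+m\,\Delta z-\tr(q)+m^2q(\nabla z,\nabla z)=-H-P+O(z_0).
\]
We fix $z_0$ such that this is negative, both for $q$ and for $-q$, and we put $\beta_0=1-z_0^2$.

Suppose that $u-\bar u$ has a positive maximum.
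If it is attained in the interior, then $0<\varepsilon u=\Theta(u)\leq\Theta(\bar u)<0$ at that point.
If it is attained on $\Sigma$, then $u>t_0$, $\nabla^\Sigma u=0$, and $\partial_\nu u\geq-\psi'(0)$ at that point, which gives $\beta(\cdot,u)\leq\beta_0$.
Both cases are impossible, so $u\leq t_0$ on $\Sigma$.
The lower bound follows on replacing $(u,q)$ by $(-u,-q)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:obstruction}}

We prove a slightly stronger statement.

\begin{proposition}\label{prop:obstruction}
Let $(M,g,q)$ be as in Theorem~\ref{thm:obstruction}, and assume $H>|P|$.
Consider a boost family with $b_s\geq0$ for all $s$.
If there is a point $p\in\Sigma$ such that $b_s(p)>0$ for all $s$, then the family has degree zero.
\end{proposition}

Since $H>|P|$ and $|d\theta_s|+|dN_s|$ is bounded, the function $b_s/\cosh\theta_s$ has a positive lower bound for large $|s|$.
This bound persists under small perturbations of $(g,q)$.
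In perturbation arguments we therefore only need to consider $s$ in a compact interval.

\begin{lemma}\label{lem:strict}
In Proposition~\ref{prop:obstruction}, we may assume that $\mu>|J|$ and that the family is positive.
\end{lemma}

\begin{proof}
There is a neighborhood $O\subset\Sigma$ of $p$ on which $b_s/\cosh\theta_s$ has a positive lower bound independent of $s$.
We first find a function $\psi$ on $M$ without critical points such that $\partial_\nu\psi>0$ on $\Sigma\setminus O$.
Attach an exterior collar $\Sigma\times[0,1)$ to $M$, and take a Morse function which equals the collar coordinate there.
Compose it with a diffeomorphism, compactly supported in the connected open set $\operatorname{int}(M)\cup(O\times[0,1))$, so that the finitely many critical points are moved out of $M$.

For large $K$, the function $\varphi=-e^{-K\psi}$ satisfies $-\Delta\varphi>|q|\,|\nabla\varphi|$.
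For the data $(e^{2t\varphi}g,e^{t\varphi}q)$ with $t>0$, the form $\alpha$ is unchanged, and
\begin{align*}
e^{2t\varphi}\big(\mu_t-|J_t|_{g_t}\big)&\geq\mu-|J|+t(n-1)\big(-\Delta\varphi-|q|\,|\nabla\varphi|\big)-O(t^2),\\
e^{t\varphi}\,b_{s,t}&=b_s+t(n-1)\cosh\theta_s\;\partial_\nu\varphi .
\end{align*}
Both expressions are positive for small $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
We make the reduction of Lemma~\ref{lem:strict}.
Put $c=\min(\mu-|J|)>0$, and let $\ell$ be given by Proposition~\ref{prop:shield}.
With $\beta_0$ as in Lemma~\ref{lem:barrier}, choose $s_0>0$ such that $\pm\tanh\theta_{\pm s_0}>\beta_0$.
Let $c_1>0$ be the minimum of $b_s$ on $\Sigma\times[-s_0,s_0]$, and choose $\delta>0$ such that $\delta|\partial_sN_s|\leq c_1/2$ on this set.

For $\varepsilon>0$, let $u$ solve \eqref{eq:jang} with $\beta(x,t)=\tanh\theta_{\delta t}(x)$.
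By Lemma~\ref{lem:barrier}, we have $|\delta u|\leq s_0$ on $\Sigma$.
Since $|du|_{\hat g}\leq1$, it follows that $|u|\leq s_0/\delta+\ell$ within $\hat g$-distance $\ell$ of $\Sigma$.
Moreover, $d\Theta(\xi)=\varepsilon|\nabla u|^2/W\geq0$.
Lemma~\ref{lem:interior} therefore shows that $\hat R_Y\geq c$ in this region if $\varepsilon$ is small.

Define $\hat N\colon\Sigma\to S^{n-1}$ by $\hat N(x)=N_{\delta u(x)}(x)$.
This map is homotopic to $N_0$.
The function $\theta$ of Lemma~\ref{lem:boundary} is $\theta(x)=\theta_{\delta u(x)}(x)$.
At a point $x$ with $\delta u(x)=s$, we have $du(v)\leq0$ and $\partial_s\theta_s>0$, and hence
\[
\alpha_\theta(v)=\alpha_{\theta_s}(v)+\delta\,\partial_s\theta_s\,du(v)\leq\alpha_{\theta_s}(v),\qquad
\|d\hat N\|_{\tr,\hat\gamma}\leq\|dN_s\|_{\tr,\hat\gamma}+\tfrac12c_1 .
\]
Lemmas~\ref{lem:boundary} and~\ref{lem:norm} now give
\[
\hat H_Y-\|d\hat N\|_{\tr,\hat\gamma}\geq b_s-\tfrac12c_1-\frac{\varepsilon s_0}{\delta}\,|\sinh\theta_s|,
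\]
which is positive for small $\varepsilon$.
By Proposition~\ref{prop:shield}, $\hat N$ has degree zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:rigidity}}

In this section, $\mr M$, $(M,g,q)$, and $f$ are as in Theorem~\ref{thm:rigidity}.
We use the following result \cite[Theorem~A.1]{BBCH}: a compact connected flat manifold of dimension $n\geq2$ whose boundary is nonempty and has positive definite second fundamental form is isometric to a convex domain in $\R^n$.

\subsection{The boost family of an observer}\label{sec:observer}

An \emph{observer} is a future unit timelike vector $Z\in\R^{n,1}$.
We identify $Z^\perp$ with $\R^n$.
Along $\mr\Sigma$ we can write
\begin{equation}\label{eq:Z}
Z=w\,(e_\theta^\perp+v)
\end{equation}
with functions $\theta$ and $w>0$ and a tangent vector field $v$.
Define $\theta_s$ by $w\sinh(\theta_s-\theta)=\sinh s$.
Then $\langle e_{\theta_s},Z\rangle=-\sinh s$, and so
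\begin{equation}\label{eq:Ns}
e_{\theta_s}=\cosh s\;N_s+\sinh s\;Z
\end{equation}
for a map $N_s\colon\mr\Sigma\to S^{n-1}$.
Note that $\theta_0=\theta$.

The orthogonal projection to $Z^\perp$ induces a flat metric on $\mr M$.
For this metric, the boundary has outward normal $N_0$ and second fundamental form $\mr h_\theta$.
Every $\mr h_{\theta_s}$ is a positive combination of $\mr h+\mr k$ and $\mr h-\mr k$, hence positive definite.
Therefore the projection is a diffeomorphism onto a strictly convex domain, and $N_0$ is a diffeomorphism.
The boundary of this domain has metric $\hat\gamma=\mr\gamma+w^2v^\flat\otimes v^\flat$, and its area element is $w$ times that of $\mr\gamma$.

\begin{lemma}\label{lem:model}
The pair $(\theta_s,N_s)$ is a boost family on $\mr\Sigma$, and each $dN_s$ is injective.
Its defect satisfies $\mr b_0=0$, and $\mr b_s>0$ for $s\neq0$.
\end{lemma}

\begin{proof}
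Differentiating \eqref{eq:Ns} and comparing with \eqref{eq:weingarten}, we obtain
\begin{equation}\label{eq:dNs}
\cosh s\;dN_s(U)=\mr h_{\theta_s}(U)+\mr\alpha_{\theta_s}(U)\,e_{\theta_s}^\perp .
\end{equation}
Thus $dN_s$ is injective.
Taking Lorentzian norms gives
\begin{equation}\label{eq:square}
|dN_s(U)|^2+\mr\alpha_{\theta_s}(U)^2=|\mr h_{\theta_s}(U)|^2-\sinh^2s\;|dN_s(U)|^2 .
\end{equation}
Since $\|\mr h_{\theta_s}\|_\tr=\mr H_{\theta_s}$, the statements about the defect follow.
Finally, $|d\theta_s|\leq|d\theta|+|d\log w|$ and $|dN_s|\leq|\mr h_{\theta_s}|/\cosh s$ are bounded.
\end{proof}

\begin{lemma}\label{lem:bdot}
If the boundary data $(\gamma,H,P,\alpha)$ vary away from those of $\mr\Sigma$ while $\theta$ and $N_0$ are fixed, then the first variation of $b_0$ is
\begin{equation}\label{eq:bdot}
\dot b=\cosh\theta\,\dot H+\sinh\theta\,\dot P-\dot\alpha(v)+\tfrac12\langle\mr h_\theta,\dot\gamma\rangle .
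\end{equation}
If instead $N_0$ varies with velocity $\chi\perp N_0$, regarded as a tangent vector field of the projected boundary, then the first variation of $b_0$ is $-\Div_{\hat\gamma}\chi$.
\end{lemma}

\begin{proof}
We have $b_0=H_\theta-\tr\sqrt{\gamma^{-1}Q}$, where $Q=N_0^*g_{S^{n-1}}+\alpha_\theta\otimes\alpha_\theta$.
At the model, $\gamma^{-1}Q=\mr h_\theta^2$ by \eqref{eq:square}.
Hence the last term in $b_0$ is smooth there, and $\tr\sqrt{\gamma^{-1}Q}$ has first variation $\frac12\tr(\mr h_\theta^{-1}\dot Q)-\frac12\langle\mr h_\theta,\dot\gamma\rangle$.
The inner product of \eqref{eq:dNs} with $Z$ at $s=0$ gives $\mr\alpha_\theta=\mr h_\theta(v,\cdot)$.
This proves \eqref{eq:bdot}.
In the second case, $\dot Q$ is twice the symmetric part of $\langle dN_0,d\chi\rangle=\mr h_\theta(\cdot,\hat\nabla\chi)$, so that $\frac12\tr(\mr h_\theta^{-1}\dot Q)=\Div_{\hat\gamma}\chi$.
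\end{proof}

\subsection{Equality of the boundary data}

For each observer, $(\theta_s\circ f,N_s\circ f)$ is a boost family on $\Sigma$ of nonzero degree.
We denote its defect by $b_s$.
Note that $H-|P|\geq(\mr H-|\mr P|)\circ f>0$.

\begin{proposition}\label{prop:data}
The map $f$ is a local isometry, and $H=\mr H\circ f$, $P=\mr P\circ f$, $\alpha=f^*\mr\alpha$.
\end{proposition}

\begin{proof}
Write $H'=H-\mr H\circ f$, $P'=P-\mr P\circ f$, $\alpha'=\alpha-f^*\mr\alpha$, and $A_s=(dN_s,\mr\alpha_{\theta_s})$.
Suppressing compositions with $f$, the triangle inequality gives
\begin{equation}\label{eq:three}
b_s\geq\big(\cosh\theta_s\,H'+\sinh\theta_s\,P'-|\alpha'|\big)+\big(\|A_s\|_\tr-\|A_s\circ df\|_\tr\big)+\mr b_s .
\end{equation}
The first term is at least $(H'^2-P'^2)^{1/2}-|\alpha'|\geq0$.
The second term is nonnegative.
Since $A_s$ is injective, it vanishes only where $df$ is an isometry.
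By Lemma~\ref{lem:model}, we conclude that $b_0\geq0$, and $b_s>0$ for $s\neq0$.

Proposition~\ref{prop:obstruction} now forces $b_0=0$ on all of $\Sigma$.
Hence the first two terms in \eqref{eq:three} vanish for $s=0$, and $f$ is a local isometry.
At a given point, every real number occurs as the value of $\theta$ for some observer.
Thus $\cosh\theta\,H'+\sinh\theta\,P'=|\alpha'|$ for all $\theta\in\R$, which implies $H'=P'=0$ and $\alpha'=0$.
\end{proof}

From now on we pull back the objects of Section~\ref{sec:observer} to $\Sigma$ without changing their names.
Using $df$ and the frames $(\nu,T)$, we identify $\mathcal T|_\Sigma$ isometrically with $\Sigma\times\R^{n,1}$.
We do not yet know that this identification preserves the connections.

\subsection{Construction of Killing fields}

We consider smooth variations $(\dot g,\dot q)$ with $\dot g(\nu,\cdot)=0$ on $\Sigma$.
Following \cite{CH}, we put $\dot J^*=\dot J-\frac12\dot g(J^\sharp,\cdot)$.
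We say that a section $V=aT+X$ of $\mathcal T$ \emph{solves the adjoint equations} if
\[
\int_M\big(a\,\dot\mu+\dot J^*(X)\big)=0
\]
for all variations supported in the interior.
This makes sense for distributional sections.

\begin{lemma}\label{lem:adjoint}
A distributional solution $V$ of the adjoint equations on the interior of $M$ is smooth and extends smoothly to $M$.
It satisfies
\begin{equation}\label{eq:killing}
\langle\bar D_UV,U\rangle=0\qquad\text{for all }U\in TM.
\end{equation}
If $V$ and $\bar DV$ vanish at one point of $M$, then $V=0$.
\end{lemma}

\begin{proof}
Variations of $q$ give $2aq+\mathcal L_Xg=0$, which is \eqref{eq:killing}.
As for Killing fields, differentiating this equation expresses $D^2X$ linearly in terms of $(a,da,X)$.
Variations of $g$ express $D^2a-(\Delta a)g$, and hence $D^2a$, linearly in terms of $(a,X,DX)$.
All coefficients are smooth up to the boundary.
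Thus $(a,X,da,DX)$ is parallel for a smooth connection on a vector bundle over $M$, and the assertions follow.
\end{proof}

\begin{proposition}\label{prop:multiplier}
For each observer $Z$ there is a nonzero solution $V=aT+X$ of the adjoint equations such that:
\begin{enumerate}[(a)]
\item $a\mu+J(X)=0$ on $M$.
\item $V=\varphi Z$ on $\Sigma$ for a smooth function $\varphi\geq0$.
\item $\langle\bar D_\nu V,T\rangle=0$ and $\varphi\,(h_\theta-\mr h_\theta)=0$ on $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:data}, the first variation of $b_0$ is given by \eqref{eq:bdot}.
We claim that no variation satisfies
\begin{equation}\label{eq:improve}
\mu+\dot\mu>|J+\dot J^*|\quad\text{on }M,\qquad \dot b>0\quad\text{on }\Sigma.
\end{equation}
Otherwise, consider $(g+t\dot g,q+t\dot q)$ for small $t>0$.
Since $|J_t|_{g_t}=|J+t\dot J^*|_g+O(t^2)$, we have
\[
\mu_t-|J_t|_{g_t}\geq(1-t)(\mu-|J|)+t\big(\mu+\dot\mu-|J+\dot J^*|\big)-O(t^2)>0.
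\]
The defect $b_{s,t}$ is smooth in all variables because $dN_s$ is injective.
Near $s=0$ it is positive, since $b_{s,0}\geq0$ and $\partial_tb_{s,t}>0$.
For the remaining $s$ it is positive by continuity.
This contradicts Theorem~\ref{thm:obstruction}, and the claim is proved.

The triples $(\mu+\dot\mu,J+\dot J^*,\dot b)$ form an affine subspace of $C^0(M,\R\oplus T^*M)\oplus C^0(\Sigma)$.
It is disjoint from the open convex cone defined by the inequalities in \eqref{eq:improve}.
The Hahn--Banach theorem yields measures $a\geq|X|$ on $M$ and $\omega\geq0$ on $\Sigma$, not all zero, where $X$ is vector-valued, such that $\int_M(a\mu+J(X))\leq0$ and
\begin{equation}\label{eq:lagrange}
\int_M\big(a\,\dot\mu+\dot J^*(X)\big)+\int_\Sigma\omega\,\dot b=0
\end{equation}
for every variation.
By Lemma~\ref{lem:adjoint}, the pair $(a,X)$ is the sum of a smooth solution $V$ of the adjoint equations and a measure supported on $\Sigma$.

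Proposition~\ref{prop:green} expresses the contribution of $V$ to \eqref{eq:lagrange} as a boundary integral.
If $\dot g$, $D\dot g$, and $\dot q$ vanish on $\Sigma$, then this integral and $\dot b$ vanish, while $\dot\mu$ and $\dot J$ can be prescribed arbitrarily on $\Sigma$.
Hence $(a,X)$ has no part supported on $\Sigma$.
Since $a\mu+J(X)\geq0$ pointwise, we obtain (a).

Next, $\dot H$, $\dot P$, $\dot\alpha$, and $\dot\gamma$ can be prescribed independently.
Comparing the coefficients of the first three in \eqref{eq:bdot} and \eqref{eq:green}, we see that $\omega$ is smooth and $V=\omega\,(e_\theta^\perp+v)$ on $\Sigma$.
In particular $V\neq0$, and \eqref{eq:Z} gives (b) with $\varphi=\omega/w$.
The coefficients of $\dot\gamma$ give
\[
\omega\,h_\theta+\langle\bar D_\nu V,T\rangle\,\gamma=\omega\,\mr h_\theta .
\]
The tensors $h_\theta$ and $\mr h_\theta$ have the same trace, so (c) follows.
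\end{proof}

\begin{proposition}\label{prop:frame}
We have $h=\mr h$ and $k=\mr k$.
For each $p\in\Sigma$ there are solutions $V_0,\dots,V_n$ as in Proposition~\ref{prop:multiplier} which are linearly independent at $p$ and satisfy $\bar DV_i=0$ at all points of $\Sigma$ near $p$.
\end{proposition}

\begin{proof}
Let $V$ be as in Proposition~\ref{prop:multiplier}, and suppose that its tangential derivatives vanish at a point of $\Sigma$.
Then \eqref{eq:killing} gives $\bar D_\nu V\perp TM$, and (c) shows that $\bar DV=0$ at that point.

By Lemma~\ref{lem:adjoint}, it follows that $\varphi$ cannot vanish on a nonempty open subset of $\Sigma$.
Hence (c) gives $h_\theta=\mr h_\theta$ everywhere.
Varying the observer, we obtain $h=\mr h$ and $k=\mr k$.
Consequently, our identification of $\mathcal T|_\Sigma$ with $\Sigma\times\R^{n,1}$ preserves the connections.

For $U\in T\Sigma$, equation \eqref{eq:killing} now reads $d\varphi(U)\,\langle Z,U\rangle=0$.
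If $Z$ is not normal to $\Sigma$ at $p$, then $\varphi$ is therefore constant near $p$, and this constant is positive.
By the first paragraph, $\bar DV=0$ on $\Sigma$ near $p$.
It remains to choose a basis of $\R^{n,1}$ consisting of such observers.
\end{proof}

\subsection{The embedding into $\R^{n,1}$}

\begin{proposition}
The bundle $\mathcal T$ has a global parallel frame.
\end{proposition}

\begin{proof}
Fix $p$ and $V_0,\dots,V_n$ as in Proposition~\ref{prop:frame}.
Let $\Omega$ be the component containing $p$ of the open subset of $M$ where these sections are linearly independent.
By Proposition~\ref{prop:multiplier}(a), we have $\mu=0$ and $J=0$ on $\Omega$.
On $\Omega$ the adjoint equations are therefore the Killing initial data equations.
By Moncrief's theorem \cite{Moncrief}, see also \cite{BC}, each $V_i$ extends to a Killing field on a vacuum development of $\Omega\setminus\Sigma$.

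Let $F_i$ be the spacetime covariant derivative of $V_i$, and let $\bar R$ be the spacetime curvature tensor, both restricted to $\Omega\setminus\Sigma$.
The skew-symmetric tensor $F_i$ is determined by $\bar DV_i$.
The tensor $\bar R$ is determined by $(g,q)$ through the Gauss and Codazzi equations and the vanishing of the Ricci tensor.
Thus both extend smoothly to $\Omega$.
Killing fields satisfy
\begin{equation}\label{eq:transport}
\bar D_UF_i=\bar R(U,V_i)\qquad\text{for }U\in TM.
\end{equation}
Since $F_i=0$ on $\Sigma$ near $p$, we obtain $\bar R(U,\cdot)=0$ for all $U\in T_p\Sigma$.
The only component of $\bar R$ left at $p$ is $\bar R(\nu,T,\nu,T)$, and it vanishes because the Ricci tensor does.

The Lie derivative of the curvature tensor along $V_i$ is zero.
This expresses its covariant derivative in the direction $V_i$ bilinearly in terms of $F_i$ and $\bar R$.
As the $V_i$ form a frame, $\bar R$ satisfies a linear homogeneous differential equation along every curve in $\Omega$.
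Hence $\bar R=0$ on $\Omega$, and \eqref{eq:transport} gives $F_i=0$.
The $V_i$ are thus parallel on $\Omega$, and their Gram matrix is constant there.
It follows that $\Omega$ is closed, so $\Omega=M$.
\end{proof}

We trivialize $\mathcal T$ by parallel sections so that, at $p$, the trivialization agrees with our identification $\mathcal T_p=\R^{n,1}$.
Since $q$ is symmetric, the inclusion $TM\to\mathcal T$ becomes a closed one-form $\vartheta$ with values in $\R^{n,1}$.
Its local primitives are isometric immersions with normal $T$ and second fundamental form $q$.

Fix an observer $Z$.
The metric $g+\langle\vartheta,Z\rangle^2$ is flat.
As in Section~\ref{sec:observer}, the second fundamental form of $\Sigma$ for this metric is a positive combination of $h+k$ and $h-k$, so it is positive definite by Proposition~\ref{prop:frame}.
Hence $M$, with this metric, is a convex domain in $\R^n$.
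In particular, $\Sigma$ is connected and $\vartheta=dF$ for a map $F\colon M\to\R^{n,1}$.
The projection of $F$ to $Z^\perp$ is a rigid motion of that domain, so $F$ is an embedding.

The two parallel trivializations of $\mathcal T|_\Sigma$ agree at $p$, hence on $\Sigma$.
Therefore $F|_\Sigma=f$ after a translation, and $F(M)$ and $\mr M$ have the same normal along the boundary.
Finally, $f$ is an injective local isometry between closed connected manifolds, so it is an isometry.
This completes the proof of Theorem~\ref{thm:rigidity}.

\begin{remark}\label{rem:alpha}
Suppose that $\mr h$ and $\mr k$ are linearly independent at some point.
We claim that $\mr M$ carries data with $\mu>|J|$, $\gamma=\mr\gamma$, and $H-\mr H>|P-\mr P|$.
If not, we repeat the separation argument in Proposition~\ref{prop:multiplier} on $\mr M$, with $\dot g=0$ on $\mr\Sigma$ and with the inequality $\dot H>|\dot P|$ in place of $\dot b>0$.
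This produces a nonzero Killing field of $\R^{n,1}$ which has the form $aT+a'\nu$ along $\mr\Sigma$.
By \eqref{eq:killing}, $a\mr k+a'\mr h=0$, so the field vanishes on an open subset of $\mr\Sigma$.
The zero set of a nonzero Killing field is an affine subspace of codimension at least $2$, which contradicts strict convexity.
\end{remark}

\section{Proof of Theorem~\ref{thm:converse}}

We identify $T_pM$ with $\R^n$ and consider the graph of $x\mapsto\frac12q_p(x,x)$ in $\R^{n,1}$.
It is spacelike near the origin, where its second fundamental form is $q_p$.
Take the geodesic balls of radius $r$ around $p$ in $M$ and around the origin in the graph, and rescale both to radius $1$.
In normal coordinates we obtain two initial data sets $(g_r,q_r)$ and $(\mr g_r,\mr q_r)$ on the unit ball $B^n$.
They depend smoothly on $r$ and equal the Euclidean data at $r=0$.
Moreover,
\[
(g_r,q_r)-(\mr g_r,\mr q_r)=r^2(\dot g,\dot q)+O(r^3),
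\]
and $\dot g(\nu,\cdot)=0$ on $\partial B^n$ by the Gauss lemma.
The energy and momentum densities equal $r^2(\mu(p),J_p)+O(r^3)$ for the first data set and vanish for the second.
Viewing $(\dot g,\dot q)$ as a variation of the Euclidean data, we therefore have $\dot\mu=\mu(p)$ and $\dot J=J_p$.

Since $\mu(p)<|J_p|$, there is an observer $Z=aT+X$ with $a\mu(p)+J_p(X)<0$.
Let $\theta$, $w$, $v$, $\hat\gamma$ be the associated objects on the Euclidean unit sphere, and define $\dot b$ by \eqref{eq:bdot}.
The constant section $Z$ solves the adjoint equations on the Euclidean ball.
Proposition~\ref{prop:green} and \eqref{eq:Z} give
\[
\int_{\partial B^n}w\,\dot b=-|B^n|\,\big(a\mu(p)+J_p(X)\big)>0 .
\]
Thus $\dot b$ has positive mean value with respect to $\hat\gamma$.
Solving a Poisson equation, we find a vector field $\chi$ with $\dot b-\Div_{\hat\gamma}\chi>0$.
The Gauss map $N_0$ is a diffeomorphism, so $\chi$ defines a vector field on $S^{n-1}$.
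Let $\Phi_t$ be its flow.

Let $(\theta^r_s,N^r_s)$ be the boost family of $Z$ on the rescaled ball in the graph, and let $\mr b^r_s\geq0$ be its defect with respect to $(\mr g_r,\mr q_r)$.
The boost family $(\theta_s^r,\Phi_{r^2}\circ N_s^r)$ has degree one.
Its defect with respect to $(g_r,q_r)$ has an expansion
\[
b_s^r=\mr b_s^r+r^2c_s+O(r^3),
\]
locally uniformly in $s$, where $c_s$ depends smoothly on $s$.
By Lemma~\ref{lem:bdot}, $c_0=\dot b-\Div_{\hat\gamma}\chi>0$.
Hence there is a number $s_1>0$ such that $b_s^r>0$ for $|s|\leq s_1$ and all small $r>0$.

For small $r$, the function $H-|P|$ is close to $n-1$, and $|d\theta_s^r|+|dN_s^r|$ is bounded independently of $r$ and $s$.
So there is a number $s_2$, independent of $r$, such that $b_s^r>0$ for $|s|\geq s_2$.
For $s_1\leq|s|\leq s_2$, the defect $b_s^r$ converges uniformly to $\mr b^0_s$ as $r\to0$, and this is positive by Lemma~\ref{lem:model}.
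The family is therefore positive for small $r$.
Positivity is invariant under scaling, and Theorem~\ref{thm:converse} follows.

\appendix

\section{A gradient estimate}

The argument below adapts the maximum principle method for capillary surfaces, see \cite{Korevaar}.

\begin{proposition}\label{prop:gradient}
Let $u$ solve \eqref{eq:jang}, with $|u|\leq\Lambda$.
Then $W\leq C$.
The constant depends only on $(M,g)$, $\varepsilon$, $\Lambda$, $\|q\|_{C^1}$, and on bounds for $\|\beta\|_{C^2}$, $(1-|\beta|)^{-1}$, and $(\partial_t\beta)^{-1}$ over $\Sigma\times[-\Lambda,\Lambda]$.
\end{proposition}

\begin{proof}
Extend $\beta\nu$ to a horizontal vector field $E$ on $M\times[-\Lambda,\Lambda]$ with $\max|E|\leq\max|\beta|<1$.
On the graph of $u$, with normal $\n=(\nabla u-\partial_t)/W$, put
\[
\zeta=-\langle\n,\partial_t\rangle=W^{-1},\qquad \rho=1+\langle\n,E\rangle,\qquad G=\rho/\zeta=W+\langle\nabla u,E\rangle .
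\]
Since $G$ is comparable to $W$, it suffices to bound $W$ at a point where $G$ is maximal.
\medskip

\textit{Case 1:} The maximum lies in the interior.
Let $A$ be the second fundamental form of the graph.
The equation says that $\tr(A)=\varepsilon u+\tr(q)-q(\n,\n)$.
Hence, for $U$ tangent to the graph,
\[
U(\tr(A))=\varepsilon\,du(U)-2A(\eta,U)+O(|U^{\rm hor}|),
\]
where $\eta$ is the tangential part of $q(\n)$ and $U^{\rm hor}$ is the projection of $U$ to $TM$.
Let $\mathcal P=\hat\Delta+2\hat\nabla_\eta+|A|^2$.
We use the identity $\hat\Delta\n=\hat\nabla\,\tr(A)+\mathrm{Ric}(\n)^{\rm tan}-|A|^2\n$.
The tangential part of $\partial_t$ has squared length $1-\zeta^2$, and its horizontal projection has length at most $\zeta$.
Since $\mathrm{Ric}(\partial_t)=0$, we obtain
\[
\mathcal P\zeta\leq-\varepsilon(1-\zeta^2)+C\zeta,\qquad \mathcal P\rho\geq|A|^2-C|A|-C\geq-C.
\]
At the maximum, $\rho^{-1}\mathcal P\rho\leq\zeta^{-1}\mathcal P\zeta$.
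This gives $\varepsilon(W-W^{-1})\leq C$.
\medskip

\textit{Case 2:} The maximum lies on $\Sigma$.
Write $\xi=\nabla u/W$.
By the boundary condition, $U=\xi+E=\nabla^\Sigma u/W$ is tangent to $\Sigma$.
The vector $\nu'=\nu+\beta\xi$ points outward, and $du(\nu')=-\beta/W$.
Therefore
\[
0\leq dG(\nu')\leq D^2u(\nu',U)+CW.
\]
Differentiating the boundary condition in the direction $U$ gives
\[
W^{-1}D^2u(U,\nu')=-\partial_t\beta\;W^{-1}|\nabla^\Sigma u|^2+O(1).
\]
It follows that $\partial_t\beta\,|\nabla^\Sigma u|^2\leq CW$.
As $1+|\nabla^\Sigma u|^2=(1-\beta^2)W^2$, we again obtain $W\leq C$.
\end{proof}

\section{A variation formula}

\begin{proposition}\label{prop:green}
Let $V=aT+X$ be a smooth solution of the adjoint equations on a compact initial data set.
Write $X=X^{\rm tan}+X^\nu\nu$ along $\Sigma$.
For every variation with $\dot g(\nu,\cdot)=0$ on $\Sigma$, we have
\begin{equation}\label{eq:green}
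\int_M\big(a\dot\mu+\dot J^*(X)\big)=-\int_\Sigma\Big(a\dot H+X^\nu\dot P-\dot\alpha(X^{\rm tan})+\tfrac12\langle S,\dot\gamma\rangle\Big),
\end{equation}
where $S=ah+X^\nu k+\langle\bar D_\nu V,T\rangle\,\gamma$.
\end{proposition}

\begin{proof}
Put $\pi=q-\tr(q)g$ and $\mathcal E=aH-\pi(\nu,X)=aH+X^\nu P-\alpha(X^{\rm tan})$.
For all data $(g,q)$, the divergence theorem gives
\begin{align*}
\int_M\big(a\mu+J(X)\big)+\int_\Sigma\mathcal E
&=\tfrac12\int_MaR+\int_\Sigma aH\\
&\quad+\tfrac12\int_M\big(a\,\tr(q)^2-a|q|^2-\langle\pi,\mathcal L_Xg\rangle\big).
\end{align*}
We vary this identity with $a$ and $X$ fixed.
We write $\equiv$ for equality up to an integral over $M$ whose integrand is linear in $(\dot g,\dot q)$ and contains none of their derivatives.
The variation of the left hand side is
\[
\equiv\int_M\big(a\dot\mu+\dot J^*(X)\big)+\int_\Sigma\Big(a\dot H+X^\nu\dot P-\dot\alpha(X^{\rm tan})+\tfrac12\mathcal E\,\tr(\dot\gamma)\Big).
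\]
By the standard variation formulas for $R$ and $H$, the variation of $\frac12\int_MaR+\int_\Sigma aH$ is
\[
\equiv\tfrac12\int_\Sigma\big\langle(aH+\partial_\nu a)\gamma-ah,\dot\gamma\big\rangle .
\]
In the variation of the last integral, derivatives of $\dot g$ enter only through $\mathcal L_X\dot g$.
That variation is
\[
\equiv-\tfrac12\int_\Sigma X^\nu\big\langle k-(P+q(\nu,\nu))\gamma,\dot\gamma\big\rangle .
\]
Since $\langle\bar D_\nu V,T\rangle=-\partial_\nu a-q(\nu,X)$, we obtain \eqref{eq:green} with $\equiv$ in place of equality.
Both sides of \eqref{eq:green} vanish for variations supported in the interior.
Hence the omitted integrand is zero.
\end{proof}

\end{document}
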